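\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}

\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\OD}{^{\mathrm{OD}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sd}{sd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal bounds on the nonlinear corrections to the macroscopic Hall current in gapped fermion systems}
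\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study interacting fermions on $\Z^d$ that start in a locally unique gapped ground state and are exposed to a slowly switched, constant electric field of strength $\eps$. For periodic systems, Wesle, Marcelli, Miyao, Monaco and Teufel proved that the induced current density is linear in $\eps$ up to $\mO(\eps^\infty)$. We determine the size of this remainder for exponentially decaying interactions. It is at most $C\exp(-c\,\eps^{-1/(d+1)})$, and a translation-invariant example shows that the exponent $1/(d+1)$ is optimal. If the gap is stable under small local perturbations, as in the weakly interacting Hofstadter model, the bound improves to the Zener form $C\e^{-c/\eps}$, which is optimal in that class. Both bounds hold for the actual time-evolved state, up to times of the order of an inverse power of the error, and neither requires periodicity. One ingredient is an exact off-diagonal part of the position operator with exponentially decaying terms.
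\end{abstract}

\section{Introduction}

The precision of the quantum Hall effect requires the corrections to linear response to be extremely small. For band insulators one expects them to be caused by Zener tunnelling \cite{Zener}, and hence to be of order $\e^{-c/\eps}$ in a field of strength $\eps$. For interacting insulators it is known that they vanish faster than any power of $\eps$. In this paper we find out how large they can be.

We begin with an informal description of the results. Let $H$ be an exponentially decaying, charge conserving Hamiltonian for fermions on $\Z^d$, with a locally unique gapped ground state $\w_0$. It is perturbed by $\eps(X_1+V)$, where $X_1$ is the first component of the position operator and $V$ is a short-range interaction. The current in direction $j$ is $J_j=\i[H+\eps V,X_j]$. For periodic systems, the main theorem of Wesle, Marcelli, Miyao, Monaco and Teufel \cite[Theorem 5.1]{WMMMT} states that
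\begin{equation}\label{eq:old}
\overline{\w_\eps}(J_j)=\eps\,\sigma_{j1}+\mO(\eps^\infty),\qquad \sigma_{j1}=\overline{\w_0}\big(\i[X_j\OD,X_1\OD]\big).
\end{equation}
Here the bar denotes the expectation per unit volume, and $\w_\eps$ is a non-equilibrium almost-stationary state (NEASS). Note that $\sigma_{11}=0$.

A NEASS can be modified at order $\mO(\eps^\infty)$ without ceasing to be one, so a sharper statement has to refer to a definite state. We use the state $\rho_t$ into which $\w_0$ evolves when the perturbation is switched on during $[0,T]$. If $T$ is a power of $1/\eps$, then $\rho_T$ agrees with a NEASS to all orders \cite{Teufel,BTW}. Let $V$ decay exponentially, and let $T$ be at least a certain power of $1/\eps$. Our main result, Theorem~\ref{thm:main}, is
\begin{equation}\label{eq:new}
\big|\overline{\rho_t}(J_j)-\eps\,\sigma_{j1}\big|\le C\exp(-c\,\eps^{-\gamma})\qquad\text{for }\ T\le t\le\exp(c\,\eps^{-\gamma}),
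\end{equation}
where
\[
\gamma=\frac1{d+1}\ \text{ for every gapped system},\qquad \gamma=1\ \text{ if the gap is stable}.
\]
Without periodicity the same estimate holds for averages over large boxes.

Theorem~\ref{thm:opt} shows that both exponents are optimal. In particular, \emph{a gap alone does not imply the Zener bound}. The reason is that a gapped system can have excitations of bounded energy in which $r^d$ particles are displaced by a distance $r$. These become resonant when $\eps r^{d+1}$ is of order one, and an exponentially decaying interaction can create them with amplitude $\e^{-r}$. The same theorem shows that for the superpolynomially decaying $V$ admitted in \cite{WMMMT} there is no uniform rate beyond \eqref{eq:old}. We do not determine the best exponent for the subclass of finite-range systems with an unstable gap.

The proof of \eqref{eq:new} uses the length $R\sim\eps^{-\gamma}$ over which the field can be applied without closing the gap. We show that, near each point $z$, the state $\rho_t$ is exponentially close to the ground state of a system in which the field acts only within distance $R$ of $z$ (Theorem~\ref{thm:local}). For this we approximate $\rho_t$ by a circuit of bounded depth applied to $\w_0$, with gates of size comparable to $R$. The current is then computed in the local ground states by means of two Ward identities.

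We now comment on earlier work. The absence of power-law corrections to the Hall response was proved by Klein and Seiler \cite{KS} and by Bachmann, De Roeck, Fraas and Lange \cite{BDFL} for flux threading. For a constant field it was proved by Marcelli and Monaco \cite{MM} without interactions and in \cite{WMMMT} with interactions. Teufel and Wesle \cite{TW} treat a potential step and announce an extension of \eqref{eq:old} to non-periodic systems. The remainder is $\mO(\eps^\infty)$ in all these results, as it is in the adiabatic theorem of Becker, Teufel and Wesle \cite{BTW}.

Exponentially long lifetimes are known for perturbations of Hamiltonians with integer spectrum \cite{ADHH,Gallone}. For general gapped spin systems, Yin and Lucas \cite{YL} obtain the time scale $\exp(c\,\eps^{-a})$ for every $a<1/(2d-1)$. Their perturbations have uniformly bounded local terms, which excludes $X_1$, and they do not study currents. Optimal truncation of the many-body adiabatic expansion is discussed in \cite{Maier}.

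Several of our tools are borrowed. Filtered time evolutions go back to \cite{HW,BMNS}, and their use to produce local terms that preserve the ground state to \cite{Kitaev}. The usual filters are either exact with subexponential tails, or exponentially local and approximate \cite{BDFW}. Proposition~\ref{prop:inverse} achieves both properties by a nonlinear construction based on Uhlmann's theorem. Circuits with large gates approximate quasi-adiabatic and real-time evolutions in \cite{Osborne,HHKL}. Appendix~\ref{app:adi} adapts the adiabatic iteration of \cite{Berry,JP}, see also \cite{Nenciu}. The use of Ward identities to cancel higher orders is an idea of Coleman and Hill \cite{CH}, which was applied to the Hall conductivity by Giuliani, Mastropietro and Porta \cite{GMP}.

Sections~\ref{sec:setup} and~\ref{sec:model} contain the setup and the assumptions, and Section~\ref{sec:od} introduces the off-diagonal map. In Section~\ref{sec:main} we state the results and derive the main theorem. The remaining proofs are given in the appendices.

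\section{Mathematical setup}\label{sec:setup}

\subsection{Basic notions}

Let $\mA$ be the CAR algebra over $\ell^2(\Z^d,\C^n)$, with generators $a_{x,i}$, and let $n_x=\sum_ia^*_{x,i}a_{x,i}$. We write $\mA_M$ for the subalgebra of $M\subseteq\Z^d$ and $\mA^N_M$ for its gauge-invariant part. Elements of $\mA^N_M$ commute with $\mA_{M'}$ if $M\cap M'=\emptyset$. Distances refer to the maximum norm. The box of radius $r$ around $z$ is $\La_r(z)$, we put $\La_r=\La_r(0)$, and $M^r$ is the set of sites within distance $r$ of $M$.

An \emph{interaction} $\Phi$ assigns a self-adjoint term $\Phi(M)\in\mA^N_M$ to each finite nonempty set $M$. Its derivation is $\mL_\Phi=\sum_M[\Phi(M),\cdot\,]$. We use the norms
\[
\|\Phi\|_b=\sup_x\sum_{M\ni x}\e^{b\diam M}\|\Phi(M)\|,\qquad b>0 .
\]
The class $B_{\exp}$ of \cite{WMMMT} consists of the interactions for which one of these norms is finite. The class $B_\infty$ is defined by finiteness of all the analogous norms with polynomial weights. We write $\Phi|_\La$ for the terms with $M\subseteq\La$, and $\Phi_x$ for the sum of the terms for which $x$ is the lexicographically smallest point $\min M$ of $M$. If $\sum_M\|\Phi(M)\|<\infty$, we call $\Phi$ \emph{summable} and use the same letter for the sum of its terms.

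For $\varphi:\Z^d\to\R$ let $N(\varphi)$ be the on-site interaction with terms $\varphi(x)n_x$, so that $X_j=N(x_j)$. The interaction $\i[\Phi,N(\varphi)]$ has the terms $\i[\Phi(M),\sum_{x\in M}\varphi(x)n_x]$. By gauge invariance, such a term depends only on the differences of $\varphi$ on $M$.

\subsection{Locality of the dynamics}

We use the Lieb--Robinson bound in the following standard form; see \cite[Section 3]{NSY} for fermions. The potential is removed by passing to the interaction picture, which changes neither supports nor norms.

\begin{lemma}\label{lem:LR}
Let $\Phi(t)$ and $\varphi_t$ be termwise continuous in $t$, with $\|\Phi(t)\|_b\le K$. Let $\alpha_{s,t}$ be the evolution defined by $\partial_t\alpha_{s,t}=\alpha_{s,t}\circ\i\mL_{\Phi(t)+N(\varphi_t)}$ and $\alpha_{s,s}=\mathrm{id}$. Let $\alpha^\La_{s,t}$ be the evolution generated by the terms inside $\La$. For $A\in\mA_M$ and $M^r\subseteq\La$,
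\[
\|\alpha_{s,t}A-\alpha^\La_{s,t}A\|\le C\,|M|\,\|A\|\,(\e^{v|t-s|}-1)\,\e^{-br/2},
\]
where $v=CK$ and $C$ depends only on $d$ and $b$.
\end{lemma}

Adding a constant to $\varphi_t$ does not change the action of $\alpha^\La_{s,t}$ on $\mA^N_\La$.

\section{Model and assumptions}\label{sec:model}

\begin{definition}
A \emph{gapped system} with parameters $a,C_0,g>0$ consists of interactions $H,V$ with $\|H\|_a,\|V\|_a\le C_0$ and a state $\w_0$ such that, for all local $A$,
\begin{equation}\label{eq:gap}
\w_0(A^*\mL_HA)\ge g\,\big(\w_0(A^*A)-|\w_0(A)|^2\big).
\end{equation}
It is \emph{periodic} if $H$, $V$ and $\w_0$ are invariant under a common translation in the sense of \cite{WMMMT}, for instance a magnetic one.
\end{definition}

We say that a self-adjoint operator \emph{has gap $g'$} if the bottom of its spectrum is a simple eigenvalue at distance at least $g'$ from the rest. We identify $\mA$ with its image in the GNS representation of $\w_0$, with cyclic vector $\Omega$. By \eqref{eq:gap}, the GNS Hamiltonian $\sH\ge0$ satisfies $\sH\Omega=0$ and has gap $g$ \cite[Theorem A.3]{Tasaki}. The representation is irreducible, because the spectral projection $|\Omega\rangle\langle\Omega|$ lies in $\mA''$ \cite[Proposition 5.3.19]{BR}. We put $Q=1-|\Omega\rangle\langle\Omega|$ and $G=\sH^{-1}Q$.

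For summable $W$, the dynamics of $H+W$ is implemented by $\sH+W$, also when $W$ depends on time. If $\sH+W$ has a gap, we denote its ground state energy, vector and state by $E(W)$, $\psi_W$ and $\w_W$, and its reduced resolvent by $G_W$.

\begin{definition}
The gap is \emph{$b$-stable} if there is $\delta>0$ such that $\sH+W$ has gap $g/2$ for all summable $W$ with $\|W\|_b\le\delta$.
\end{definition}

Weakly interacting band insulators have this property. The following consequence of a theorem of Hastings \cite{Hastings} is proved in Appendix~\ref{app:stable}.

\begin{proposition}\label{prop:stable}
Let $H^{(k)}=\dd\Gamma(\mathfrak h_k)+\Psi_k$ be Hamiltonians on boxes $\La_{L_k}$, $L_k\to\infty$, with periodic boundary conditions, which converge termwise to $H\in B_{\exp}$. Suppose that the one-body operators $\mathfrak h_k$ have uniformly bounded norm and range, and no spectrum in $(-2g,2g)$. For every $b>0$ there is $\delta>0$ with the following property. If $\|\Psi_k\|_b\le\delta$ for all $k$, in the metric of the torus, then every weak$^*$ limit point of the ground states of $H^{(k)}$ satisfies \eqref{eq:gap}, and its gap is $b$-stable.
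\end{proposition}

The ground states of the weakly interacting Hofstadter model in \cite[Proposition 3.4]{WMMMT} are limit points of this kind.

We fix a switching function $F:\R\to[0,1]$ of Gevrey order $\beta>1$. That is, $F=0$ on $(-\infty,0]$, $F=1$ on $[1,\infty)$, and $\|F^{(k)}\|_\infty\le C_F^k\,k!^\beta$. For $T>0$ put $f(t)=F(t/T)$. The state at time $t$ is
\[
\rho_t=\w_0\circ\alpha_{0,t},\qquad\text{with $\alpha$ generated by }\ H+\eps f(t)(X_1+V).
\]
Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d,n,a,C_0,g,F$ and, when stability is assumed, on $\delta$.

\section{The off-diagonal map}\label{sec:od}

The off-diagonal position operator of \cite{WMMMT} lies in $B_\infty$. We are going to use such an operator as part of a Hamiltonian, for which we need the exponential bound of Lemma~\ref{lem:LR}. The next proposition makes this possible. It is proved in Appendix~\ref{app:od}, together with Lemma~\ref{lem:od}.

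\begin{proposition}\label{prop:inverse}
For finite $M$ and self-adjoint $A\in\mA^N_M$ there are self-adjoint $K_k(A)\in\mA^N_{M^{2^{k+1}}}$, $k\ge1$, with
\[
\|K_k(A)\|\le C\,|M|\,\|A\|\,\e^{-c2^k},\qquad Q\sum_{k\ge1}K_k(A)\,\Omega=-\i\,GA\Omega .
\]
\end{proposition}

We fix one choice of these operators for each pair $(M,A)$. Let $\varphi$ be Lipschitz and $\Psi=\i[H,N(\varphi)]$. We define the interaction $N(\varphi)\OD$ by assigning $K_k(\Psi(M))$ to the set $M^{2^{k+1}}$, for all $M$ and $k$, and adding up the operators assigned to the same set.

\begin{lemma}\label{lem:od}
There is $b\in(0,a/4]$, depending only on $d,n,a,C_0,g$, such that the following holds.
\begin{itemize}
\item[\rm(i)] $\|N(\varphi)\OD\|_b\le C\Lip\varphi$.
\item[\rm(ii)] $N(\varphi)\OD(M)$ depends only on the differences of $\varphi$ on $M$, and vanishes if $\varphi$ is constant on $M$.
\item[\rm(iii)] If $\varphi$ has finite support, then $Q\,N(\varphi)\OD\,\Omega=Q\,N(\varphi)\,\Omega$.
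\end{itemize}
\end{lemma}

From now on $b$ has this value. An operator is \emph{localized at $x$} if it is the sum of an interaction $\Phi$ with $\|\Phi\|_b\le C$ all of whose terms contain $x$. Examples are $n_x$, $H_x$, $V_x$, $\i[H_x,X_j]$ and
\[
X\OD_{j,x}:=\sum_{\min M=x}\ \sum_{k\ge1}K_k\big(\i[H(M),X_j]\big).
\]
The conductivity of a box $\La$ is
\[
\sigma^\La_{j1}=\frac1{|\La|}\sum_{z\in\La}\sum_{y\in\Z^d}\w_0\big(\i[X\OD_{j,z},X\OD_{1,y}]\big).
\]
For self-adjoint $A,B$ one has $\w_0(\i[A,B])=-2\operatorname{Im}\langle QA\Omega,QB\Omega\rangle$. Hence $\sigma^\La_{j1}$ depends only on the vectors $G[H(M),X_j]\Omega$, and not on the choice of the $K_k$. The off-diagonal operators of \cite{WMMMT} produce the same vectors from the terms $H(M)$. In a periodic system, the rule by which terms are attached to sites does not affect the sum. Therefore $\sigma^\La_{j1}$ is then independent of $\La$ and equal to the Hall conductivity $\sigma_{j1}$ in \eqref{eq:old}.

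\section{Main results}\label{sec:main}

Throughout this section $\gamma=1/(d+1)$, or $\gamma=1$ if the gap is $b$-stable. We assume
\begin{equation}\label{eq:T}
T\ge\eps^{\,1-\gamma(\beta+d+1)},
\end{equation}
which reads $T\ge\eps^{-\beta/(d+1)}$ in the first case and $T\ge\eps^{-\beta-d}$ in the second. The current at $z$ is $J_{j,z}=\i[H_z+\eps V_z,X_j]$.

\begin{theorem}\label{thm:main}
For every gapped system there are $C,c>0$ such that, for $\eps\in(0,1]$, all $T$ satisfying \eqref{eq:T}, all $T\le t\le\exp(c\,\eps^{-\gamma})$, all $j$, and every box $\La$ of side $L$,
\[
\Big|\frac1{|\La|}\sum_{z\in\La}\rho_t(J_{j,z})-\eps\,\sigma^\La_{j1}\Big|\le C\exp(-c\,\eps^{-\gamma})+\frac CL ,\qquad |\sigma^\La_{11}|\le\frac CL .
\]
In particular, a periodic system satisfies
\[
|\overline{\rho_t}(J_1)|\le C\exp(-c\,\eps^{-\gamma}),\qquad |\overline{\rho_t}(J_j)-\eps\,\sigma_{j1}|\le C\exp(-c\,\eps^{-\gamma}).
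\]
\end{theorem}

Since $b$ can be fixed before the interaction strength is chosen, Proposition~\ref{prop:stable} gives $\gamma=1$ for the Hofstadter model with sufficiently weak interactions.

To prepare the proof, put
\[
R=\lfloor c_0\,\eps^{-\gamma}\rfloor,\qquad Y^z=\sum_{x\in\La_R(z)}\big(V_x+(x_1-z_1)\,n_x\big).
\]
We call an interaction $W$ \emph{admissible} if all its terms meet one box of radius $2R$ and $\|W\|_b\le C_1\eps R$. The constant $C_1$ is independent of $c_0$. It is chosen so large that $\eps Y^z$ and the interactions \eqref{eq:Wz} below are admissible. An admissible $W$ satisfies $\|W\|\le C\eps R^{d+1}$. We take $c_0$ so small that $\|W\|_b\le1$ and, in addition, $\|W\|\le g/4$ if $\gamma=1/(d+1)$ and $\|W\|_b\le\delta$ if $\gamma=1$. In both cases,
\begin{equation}\label{eq:adm}
\sH+W\ \text{ has gap $g/2$ for every admissible $W$.}
\end{equation}
One more smallness condition on $c_0$ appears in Appendix~\ref{app:local}, where we prove the following description of $\rho_t$.

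\begin{theorem}\label{thm:local}
There are $C,c,p>0$ such that, for $\eps\le c$, all $T$ satisfying \eqref{eq:T}, all $t\ge T$, $z\in\Z^d$ and $A\in\mA^N_{\La_{R/2}(z)}$,
\[
|\rho_t(A)-\w_{\eps Y^z}(A)|\le C\,t^p\,\e^{-cR}\,\|A\| .
\]
\end{theorem}

Thus, for $T\le t\le\e^{cR}$ and up to an error $\e^{-cR}$, local expectations depend neither on time nor on the switching protocol.

The ground states $\w_W$ are analysed through their response functions
\[
\chi_W(A_1,\dots,A_m)=\partial_{\mu_1}\cdots\partial_{\mu_m}E\Big(W+\sum_l\mu_lA_l\Big)\Big|_{\mu=0},\qquad A_l=A_l^* .
\]
These are symmetric and multilinear, and $\chi_W(A)=\w_W(A)$. The next lemma is proved in Appendix~\ref{app:ward}.

\begin{lemma}\label{lem:ward}
Let $W$ be admissible and $2\le m\le4$. Let $A_l$ be localized at $y_l$, and let $D=\diam\{y_1,\dots,y_m\}$.
\begin{itemize}
\item[\rm(i)] $|\chi_W(A_1,\dots,A_m)|\le C\e^{-cD}$.
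\item[\rm(ii)] $\sum_x\chi_W(n_x,A_2,\dots,A_m)=0$.
\item[\rm(iii)] If $m\le3$ and $W=\lambda Y^z$ with $\lambda\in[0,\eps]$, then
\[
\sum_x\chi_W\big(\i[(H+W)_x,X_j],A_2,\dots,A_m\big)=-\sum_{l=2}^m\chi_W\big(A_2,\dots,\i[A_l,X_j],\dots,A_m\big).
\]
\item[\rm(iv)] If $m\le3$ and $\lambda\in[0,\eps]$, then $|(\chi_{\lambda Y^{y_1}}-\chi_{\lambda Y^{y_2}})(A_1,\dots,A_m)|\le C\e^{-c(R+D)}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps$ is small. Write $\simeq$ for equality up to $C(\e^{-cR}+1/L)$. Put $V'_z=\i[V_z,X_j]$, $J^\lambda_z=\i[H_z,X_j]+\lambda V'_z$, and
\[
u(\lambda)=\frac1{|\La|}\sum_{z\in\La}\w_{\lambda Y^z}(J^\lambda_z),\qquad\lambda\in[0,\eps].
\]
By Theorem~\ref{thm:local}, the averaged current is $\simeq u(\eps)$ for $t\le\e^{cR}$ with $c$ small. It therefore suffices to show that $u''\simeq0$, $u'(0)\simeq\sigma^\La_{j1}$ and $u(0)\simeq0$.

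Let $P$ be a fixed polynomial in the differences of the points $z,x,y$, and let $A_z,B_x,B'_y$ be localized at these points. We abbreviate
\[
\big\langle P\,\chi(A_z,B_x,B'_y)\big\rangle=\frac1{|\La|}\sum_{z\in\La}\ \sum_{x,y\in\Z^d}P\,\chi_{\lambda Y^z}(A_z,B_x,B'_y),
\]
and similarly for two points. Here $z$ is the \emph{base point}: it is restricted to $\La$ and it is the centre of the perturbation. Up to $\simeq$, any of the other points may serve as the base point. Indeed, moving the centre costs $C\e^{-cR}$ by (iv). Moving the restriction affects only tuples that meet both $\La$ and its complement, and these contribute at most $C/L$ by (i).

We may therefore apply (ii) or (iii) to the sum over any one point, after choosing another as the base point. The first argument in (iii) equals $J^\lambda_x$ within distance $R$ of the base point, and the discrepancy further out costs $C\e^{-cR}$ by (i). For the same reason the sums in $Y^z$ may be extended to $\Z^d$.

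\emph{The second derivative.} We have $u''(\lambda)\simeq S_1+2S_2+S_3$, where
\begin{align*}
S_1&=\big\langle(x_1-z_1)(y_1-z_1)\,\chi(J^\lambda_z,n_x,n_y)\big\rangle,\\
S_2&=\big\langle(x_1-z_1)\,\chi(J^\lambda_z,n_x,V_y)\big\rangle+\big\langle(x_1-z_1)\,\chi(V'_z,n_x)\big\rangle,\\
S_3&=\big\langle\chi(J^\lambda_z,V_x,V_y)\big\rangle+2\big\langle\chi(V'_z,V_x)\big\rangle .
\end{align*}
In $S_1$ we insert
\[
2(x_1-z_1)(y_1-z_1)=(x_1-z_1)^2+(y_1-z_1)^2-(x_1-y_1)^2 .
\]
The first two terms are removed by (ii), summing over $y$ and $x$ respectively. The third is removed by (iii), summing over $z$, because $[n_x,X_j]=0$. So $S_1\simeq0$.

In the first term of $S_2$, (ii) allows us to replace $x_1-z_1$ by $x_1-y_1$. Summing over $z$ with (iii) then gives $-\langle(x_1-y_1)\chi(V'_y,n_x)\rangle$, which cancels the second term. In $S_3$, (iii) turns the first term into $-\langle\chi(V'_x,V_y)+\chi(V_x,V'_y)\rangle$, which cancels the second. Hence $u''\simeq0$.

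\emph{The first derivative.} At $\lambda=0$, (iii) gives $\langle\chi(J^0_z,V_x)\rangle\simeq-|\La|^{-1}\sum_{x\in\La}\w_0(V'_x)$. So the two contributions of $V$ to $u'(0)$ cancel, and
\[
u'(0)\simeq\frac1{|\La|}\sum_{z\in\La}\chi_0\big(J^0_z,N(\varphi^z)\big),\qquad\varphi^z(x)=(x_1-z_1)\,\mathbf 1_{\La_R(z)}(x).
\]
By Proposition~\ref{prop:inverse}, for self-adjoint $B$,
\begin{equation}\label{eq:kubo}
\chi_0(J^0_z,B)=-2\operatorname{Re}\langle B\Omega,GJ^0_z\Omega\rangle=\w_0\big(\i[X\OD_{j,z},B]\big).
\end{equation}
By Lemma~\ref{lem:od}(iii) we may replace $B=N(\varphi^z)$ by $N(\varphi^z)\OD$. By Lemma~\ref{lem:od}(ii), this interaction has the same terms inside $\La_R(z)$ as $N(x_1)\OD$. The other terms contribute at most $C\e^{-cR}$ to the commutator. Hence $u'(0)\simeq\sigma^\La_{j1}$.

\emph{The value at zero.} By (iii) with $A_2=H_z$, we have $u(0)=-\langle\chi(H_z,J^0_x)\rangle$. We take $x$ as the base point. By \eqref{eq:kubo}, the sum over $z$ equals $-\i\,\w_0(\mL_HX\OD_{j,x})=0$. Hence $u(0)\simeq0$.

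Finally, the summand in $\sigma^\La_{11}$ is antisymmetric in $(z,y)$ and decays exponentially, so $|\sigma^\La_{11}|\le C/L$. In a periodic system, translations change $X_1$ only by a constant potential. Thus $\rho_t(J_{j,z})$ does not depend on $z$, and we let $L\to\infty$.
\end{proof}

Our last theorem, proved in Appendix~\ref{app:opt}, shows that the exponents cannot be improved. It holds for every switching function and every direction $j$.

\begin{theorem}\label{thm:opt}
Let $d\ge1$ and $n=2$.
\begin{itemize}
\item[\rm(a)] There are a translation-invariant gapped system with $\sigma_{j1}=0$ and a sequence $\eps_k\to0$ such that, for $\eps=\eps_k$ and $T=1/\eps$,
\[
|\overline{\rho_{3T}}(J_j)|\ge\exp\big(-4\,\eps^{-1/(d+1)}\big).
\]
\item[\rm(b)] There is a translation-invariant $H$ with a $b$-stable gap and $\sigma_{j1}=0$ that has the following property. Let $q\ge1$, and let $\kappa(r)>0$ decay faster than any power of $r$. For all large integers $r$ there is a translation-invariant quadratic $V$, of range $r$ and amplitude $\kappa(r)$, such that for $\eps=1/r$ and $T=\eps^{-q}$,
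\[
|\overline{\rho_{3T}}(J_j)|\ge\kappa(r)^2 .
\]
\end{itemize}
\end{theorem}

The switching time in (a) satisfies \eqref{eq:T} whenever $\beta\le d+1$. In (b), the choice $\kappa(r)=\e^{-r}$ gives $\|V\|_1\le2$ and a current of at least $\e^{-2/\eps}$. So $\gamma=1$ is optimal for bounds that are uniform in $V$, as those of Theorem~\ref{thm:main} are. For general $\kappa$ the interactions $V$ stay bounded in $B_\infty$, so no uniform rate beyond $\mO(\eps^\infty)$ holds in that class.

\appendix

\section{Proofs related to the off-diagonal map}\label{app:od}

Put $h=10^4/g$, and let $w_m$ be the $m$-fold convolution of the uniform probability density on $[-h,h]$. It is even, is supported in $[-mh,mh]$, and satisfies
\begin{equation}\label{eq:filter}
\widehat w_m(\lambda):=\int w_m(s)\,\e^{\i s\lambda}\,\dd s=\Big(\frac{\sin h\lambda}{h\lambda}\Big)^m,\qquad\|w_m^{(k)}\|_\infty\le h^{-k-1}\quad(k\le m-2).
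\end{equation}
In particular, $|\widehat w_m(\lambda)|\le\e^{-m}$ for $|\lambda|\ge g/4$. The first two lemmas are of a standard type, cf.\ \cite{HK,BDFW}.

\begin{lemma}\label{lem:approx}
Let $W$ be summable with $\|W\|_b\le2$, and let $\sH+W$ have gap $g/4$. For self-adjoint $A\in\mA^N_M$ and $r\ge1$ there is a self-adjoint $I_r(A)\in\mA^N_{M^r}$ with
\[
\|I_r(A)\|\le Cr\|A\|,\qquad\|I_r(A)\psi_W+\i\,G_WA\psi_W\|\le C|M|\,\|A\|\,\e^{-cr}.
\]
For $W=0$ the constants do not involve $b$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the evolution of $H+W$, let $m=\lceil c'r\rceil$, and put
\[
I_r(A)=-\int w_m(s)\int_0^s\alpha^{M^r}_{0,u}A\;\dd u\,\dd s .
\]
If $c'$ is small, Lemma~\ref{lem:LR} allows us to replace $\alpha^{M^r}$ by $\alpha$ within the stated error. (For $W=0$ we use it with the rate $a$.) Applied to $\psi_W$, the result is $\zeta(\sH+W-E(W))A\psi_W$, where $\zeta(\lambda)=-\i(1-\widehat w_m(\lambda))/\lambda$ and $\zeta(0)=0$. Now use \eqref{eq:filter}.
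\end{proof}

\begin{lemma}\label{lem:cluster}
The state $\w_0$ is gauge-invariant. For $A\in\mA^N_M$ and $B\in\mA^N_{\Z^d\setminus M^r}$,
\[
|\w_0(AB)-\w_0(A)\w_0(B)|\le C|M|\,\|A\|\,\|B\|\,\e^{-cr}.
\]
\end{lemma}

\begin{proof}
Let $A\in\mA_M$ have charge $q\neq0$. With $W=0$ and $m$ as above, $A_r=\int w_m(s)\,\alpha^{M^r}_{0,s}A\,\dd s$ has the same charge. The vectors $(A_r-\w_0(A))\Omega$ and $(A_r-\w_0(A))^*\Omega$ are exponentially small in $r$. Hence $q\,\w_0(A_r)=\sum_{x\in M^r}\w_0([n_x,A_r])\to0$, and so $\w_0(A)=0$. This proves gauge invariance.

For the second claim let $k(t)=\w_0([\alpha_{0,t}A,B])$. Then
\[
k(-t)-k(t)=2\i\,\langle\Omega,A\sin(t\sH)QB\Omega\rangle+2\i\,\langle\Omega,B\sin(t\sH)QA\Omega\rangle .
\]
We integrate against $\e^{-t^2/r}/(\pi t)$. This turns $\sin(t\lambda)$ into $\operatorname{erf}(\lambda\sqrt r/2)$, which is $1+\mO(\e^{-g^2r/4})$ for $\lambda\ge g$. As $[A,B]=0$, the right side becomes $4\i(\w_0(AB)-\w_0(A)\w_0(B))$, up to an error of the stated size. On the left side we use Lemma~\ref{lem:LR} for $|t|\le c'r$ and the Gaussian factor for $|t|>c'r$.
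\end{proof}

An operator $B$ can have a large norm although $QB\Omega$ is small. The next lemma replaces it by an operator that is as small as the vector it creates.

\begin{lemma}\label{lem:small}
For finite $M$, $B\in\mA^N_M$ and $r\ge1$ there is a self-adjoint $B'\in\mA^N_{M^r}$ with
\[
\|B'\|\le\|QB\Omega\|,\qquad\|B'\Omega-QB\Omega\|\le C|M|^{1/2}\,\|B\|\,\e^{-cr}.
\]
\end{lemma}

\begin{proof}
We may assume $\eta:=\|QB\Omega\|>0$. Put $\phi=QB\Omega/\eta$ and $\phi_\pm=(\Omega\pm\phi)/\sqrt2$. The vectors $\phi_\pm$ are orthonormal, and $\phi_\pm=B_\pm\Omega$ with $B_\pm\in\mA^N_M$ and $\|B_\pm\|\le3\|B\|/\eta$. Let $\varrho_\pm$ be their density matrices on the matrix algebra $\mA_{M^r}$. They are gauge-invariant by Lemma~\ref{lem:cluster}.

By Uhlmann's theorem \cite{Uhlmann}, the fidelity $\mathcal F=\|\sqrt{\varrho_+}\sqrt{\varrho_-}\|_1$ is the supremum of $|\langle\phi_+,U\phi_-\rangle|$ over the contractions $U$ that commute with $\mA_{M^r}$. The algebra $\mA$ is irreducibly represented and is the tensor product of $\mA_{M^r}$ with its relative commutant. By Kaplansky's density theorem it thus suffices to take $U\in\mA$. Then $\langle\phi_+,U\phi_-\rangle=\w_0(B_+^*B_-U)$, and we may replace $U$ by its gauge average. A gauge-invariant element that commutes with $\mA_{M^r}$ lies in $\mA^N_{\Z^d\setminus M^r}$ \cite[Section 4]{AM}. Since $\w_0(B_+^*B_-)=0$, Lemma~\ref{lem:cluster} gives
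\[
\mathcal F\le C|M|\,\|B\|^2\,\eta^{-2}\,\e^{-cr}.
\]
Let $P\in\mA^N_{M^r}$ be the spectral projection of $\varrho_+-\varrho_-$ for $(0,\infty)$. By the Fuchs--van de Graaf inequality \cite{FG},
\[
\|(1-P)\phi_+\|^2+\|P\phi_-\|^2=1-\tfrac12\|\varrho_+-\varrho_-\|_1\le\mathcal F .
\]
Put $B'=\eta(2P-1)$. Then $B'\Omega-QB\Omega=\sqrt2\,\eta\,(P\phi_--(1-P)\phi_+)$, which has norm at most $\eta\sqrt{2\mathcal F}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
Let $\|A\|=1$ and $\xi=-\i GA\Omega$. We define $K_k$ and $\Sigma_k=K_1+\dots+K_k$ recursively, starting from $\Sigma_0=0$. Apply Lemma~\ref{lem:small} with $r=2^k$ to
\[
B=I_{2^k}(A)-\Sigma_{k-1}\in\mA^N_{M^{2^k}},
\]
where $I_r$ refers to $W=0$, and put $K_k=B'$. The crude bound $\|K_k\|\le\|B\|\le C2^k+\|\Sigma_{k-1}\|$ gives $\|\Sigma_k\|\le Ck2^k$. Therefore
\[
e_k:=\|Q\Sigma_k\Omega-\xi\|\le\|I_{2^k}(A)\Omega-\xi\|+\|B'\Omega-QB\Omega\|\le C|M|\,\e^{-c2^k}.
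\]
The constants do not depend on $k$, because $e_{k-1}$ does not enter this estimate. Finally,
\[
\|K_k\|\le\|QB\Omega\|\le\|I_{2^k}(A)\Omega-\xi\|+e_{k-1},
\]
and $e_0\le1/g$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:od}]
We have $\|\Psi(M)\|\le2n|M|\diam(M)\Lip(\varphi)\|H(M)\|$. The set $M^{2^{k+1}}$ has diameter at most $\diam M+2^{k+2}$, and it contains $x$ only if $M$ meets $\La_{2^{k+1}}(x)$. Hence
\[
\|N(\varphi)\OD\|_b\le C\sum_{k\ge1}2^{kd}\,\e^{(4b-c)2^k}\,\sup_y\sum_{M\ni y}|M|\,\e^{b\diam M}\|\Psi(M)\| ,
\]
with $c$ from Proposition~\ref{prop:inverse}. This gives (i) for $b=\min(a/4,c/8)$. Part (ii) holds by construction. For (iii), note that $QN(\varphi)\OD\Omega=G[\sH,N(\varphi)]\Omega=QN(\varphi)\Omega$.
\end{proof}

\section{Proof of Lemma~\ref{lem:ward}}\label{app:ward}

Put $W_\mu=W+\sum_l\mu_lA_l$. For $|\mu|\le c$ it satisfies the hypotheses of Lemma~\ref{lem:approx}, by \eqref{eq:adm}. Analytic perturbation theory bounds each derivative of $E(W_\mu)$ by a constant. The proof of (i) below is uniform under replacing $W$ by such a $W_\mu$.

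(i) We have $\chi_W(A,B)=-2\operatorname{Re}\langle B\psi_W,G_WA\psi_W\rangle$. By Lemma~\ref{lem:approx}, this equals $\w_W(\i[I_r(A),B])$ up to $C|M|\|A\|\|B\|\e^{-cr}$. Thus
\begin{equation}\label{eq:two}
|\chi_W(A,B)|\le C|M|\,\|A\|\,\|B\|\,\e^{-cr}\qquad\text{if $A\in\mA^N_M$ and $B$ commutes with $\mA^N_{M^r}$.}
\end{equation}
Truncating $A_1$ and $A_2$ at distance $D/3$ from $y_1$ and $y_2$ proves the case $m=2$. For $m=3,4$ we may assume by symmetry that $|y_1-y_2|=D$. Then $\chi_W(A_1,\dots,A_m)$ is the mixed derivative in $\mu_3,\dots,\mu_m$ of $\chi_{W_\mu}(A_1,A_2)=\mO(\e^{-cD})$. Comparing it with a difference quotient of step $\eta$ gives the bound $C(\eta^{2-m}\e^{-cD}+\eta)$. Take for $\eta$ a small multiple of $\e^{-cD/3}$.

(ii) For $m=2$, apply \eqref{eq:two} to the part of $A_2$ inside $\La_r(y_2)$ and to $B=\sum_{x\in\La_{2r}(y_2)}n_x$, and let $r\to\infty$. For $m>2$, differentiate the resulting identity for $W_\mu$. By (i), the differentiated series converge uniformly.

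(iii) Let $\varphi=x_j\mathbf 1_{\La_r}$ and $\mu_1=0$. Since $\w_{W_\mu}$ is stationary,
\[
\w_{W_\mu}\Big(\sum_x\i[(H+W)_x,N(\varphi)]+\sum_{l\ge2}\mu_l\,\i[A_l,N(\varphi)]\Big)=0 .
\]
Differentiating in $\mu_2,\dots,\mu_m$ gives the claim with $N(\varphi)$ in place of $X_j$. The operator $\i[(H+W)_x,N(\varphi)]/(1+|x|)$ is localized at $x$, uniformly in $r$. By (i) and dominated convergence we may let $r\to\infty$.

(iv) For $D\ge R/4$ this follows from (i). Otherwise, the difference is the integral of
\[
\lambda\,\chi_{W}(Y^{y_1}-Y^{y_2},A_1,\dots,A_m)
\]
over the segment of admissible $W$ joining $\lambda Y^{y_2}$ to $\lambda Y^{y_1}$. Now $Y^{y_1}-Y^{y_2}=\theta\sum_{x\in\La_{R/2}(y_1)}n_x+R\sum_{x\notin\La_{R/2}(y_1)}B_x$, where $|\theta|\le R$ and $B_x$ is localized at $x$. By (ii), the first sum may be replaced by minus the sum over the complement of $\La_{R/2}(y_1)$. Then (i) gives the bound $C\e^{-cR}$.\qed

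\section{An adiabatic lemma for bounded perturbations}\label{app:adi}

\begin{lemma}\label{lem:adi}
Let $W$ be bounded and self-adjoint, and let $\sH(t)=\sH+f(t)W$ have gap $g/2$ for all $t$. Let $U(t)$ be its propagator, with $U(0)=1$. Let $T\ge1$, $\nu\ge2$, $\tau=2\nu h$ and $w=w_{2\nu}$, and assume
\begin{equation}\label{eq:slow}
\sum_{k=1}^{2\nu}\frac{\tau^k}{k!}\|f^{(k)}\|_\infty\le\min\Big(1,\frac g{16\|W\|}\Big).
\end{equation}
\begin{itemize}
\item[\rm(i)] For $t\ge T$, the vector $U(t)\Omega$ equals $\psi_W$ up to a phase and an error $CT\e^{-\nu}$.
\item[\rm(ii)] For bounded $B$ and $t\in\R$,
\[
\Big\|Q\int w(u-t)f(u)\,U(u)^*BU(u)\,\Omega\;\dd u\Big\|\le CT\e^{-\nu}\|B\| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For operator-valued functions and $k\le2\nu$, put $|B|_k=\sup_t\sum_{l=0}^k\frac{\tau^l}{l!}\|B^{(l)}(t)\|$. These norms are submultiplicative, also before the supremum is taken, and $|\dot B|_{k-1}\le|B|_k/h$.

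Let $A(t)$ be self-adjoint with $|A|_k\le g/16$, and let $P[A](t)$ be the ground state projection of $\sH(t)-A(t)$. Near a time $t_0$ it is the Riesz projection for the circle of radius $g/4$ around the lowest eigenvalue of $\sH(t_0)$. On this circle the resolvent of $\sH(t_0)$ has norm at most $4/g$. By \eqref{eq:slow}, the perturbation $(f(t)-f(t_0))W-A(t)$ has $k$-norm at most $g/8$ at $t_0$. By the Neumann series, $\mathcal R_\zeta=(\sH(t)-A(t)-\zeta)^{-1}$ has $k$-norm at most $8/g$ at $t_0$. Hence
\[
|P[A]|_k\le2,\qquad|P[A]-P[A']|_k\le\tfrac{16}g\,|A-A'|_k .
\]
Define $A_0=0$, $P_l=P[A_l]$ and $A_{l+1}=\i[\dot P_l,P_l]$. By induction,
\[
|A_{l+1}|_{2\nu-l-1}\le\frac8h\le\frac g{16},\qquad|A_{l+1}-A_l|_{2\nu-l-1}\le\frac{128}{gh}\,|A_l-A_{l-1}|_{2\nu-l}.
\]
So $\|A_{\nu+1}(t)-A_\nu(t)\|\le C\e^{-\nu}$, and all $A_l$ vanish outside $(0,T)$. The propagator $\tilde U$ of $\sH(t)-A_\nu+A_{\nu+1}$ therefore satisfies $\|\tilde U(t)-U(t)\|\le CT\e^{-\nu}$ for all $t$.

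Put $P=P_\nu$ and $\nabla Z=\dot Z+\i[A_{\nu+1},Z]$. Then $\nabla$ is a derivation with $\nabla P=0$, and $P$ commutes with $\sH(t)-A_\nu$. It follows that $\tilde U^*P\tilde U=|\Omega\rangle\langle\Omega|$ at all times. Since $P(t)$ projects onto $\psi_W$ for $t\ge T$, this proves (i).

Let $\tilde G$ be the reduced resolvent of $\sH(t)-A_\nu$. Let $Z=(1-P)ZP$ be a compactly supported $C^k$ function, with $1\le k\le\nu$. Then $\partial_t(\tilde U^*\tilde GZ\tilde U)=\tilde U^*(\nabla(\tilde GZ)+\i Z)\tilde U$, so
\[
\int\tilde U^*Z\,\tilde U\,\dd u=\i\int\tilde U^*\,\nabla(\tilde GZ)\,\tilde U\,\dd u ,
\]
and $\nabla(\tilde GZ)$ has the same block form as $Z$. From $\tilde GZ=-\frac1{2\pi\i}\oint\mathcal R_\zeta Z\mathcal R_\zeta\,\dd\zeta$ we get
\[
|\nabla(\tilde GZ)|_{k-1}\le\frac{17}h\cdot\frac{16}g\,|Z|_k\le\e^{-3}|Z|_k .
\]
We apply this $\nu$ times, starting from $Z(u)=w(u-t)f(u)(1-P)BP$. By \eqref{eq:filter} and \eqref{eq:slow}, $|Z|_\nu\le Ch^{-1}\e^{2\nu}\|B\|$. As $272/(gh)$ is strictly less than $\e^{-3}$, the length $2\tau$ of the support is absorbed, and $\|\int\tilde U^*Z\tilde U\,\dd u\|\le C\e^{-\nu}\|B\|$. Applying this operator to $\Omega$ and replacing $\tilde U$ by $U$ gives (ii).
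\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

We place the origin at the point $z$ of the theorem, take $A=A^*$ with $\|A\|\le1$, and fix the final time $t_*\ge T$. A quantity is called \emph{negligible} if it is bounded by $Ct_*^p\e^{-cR}$ for some constants $C,c,p$. We write $\approx$ for equality up to negligible errors.

Put $\ell=\lfloor R/(2\cdot5^{d+1})\rfloor$, $\nu=\lfloor c_1\ell\rfloor$, $\tau=2\nu h$ and $w=w_{2\nu}$. Apart from on-site potentials, all Hamiltonians below are bounded in $\|\cdot\|_b$ by a fixed constant, so Lemma~\ref{lem:LR} holds with one value of $v$. We choose $c_1$ such that $v\tau\le b\ell/4$ and $\tau,2\nu\le R$.

For $k\le2\nu$ we have $\frac{\tau^k}{k!}\|f^{(k)}\|_\infty\le(C_FR^\beta/T)^k$. By \eqref{eq:T}, both $R^\beta/T$ and $\eps R^{d+1+\beta}/T$ are at most $c_0^\beta$. So, if $c_0$ is small, Lemma~\ref{lem:adi} applies to every admissible $W$, and its errors are negligible. Also $T\ge R$.

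\textbf{Step 1: truncation.} Let $L=\lceil Ct_*\rceil\ge R$ with $C$ large. Let $\varphi$ be a $1$-Lipschitz function that equals $x_1$ on $\La_L$ and vanishes outside $\La_{2L}$. By Lemma~\ref{lem:LR}, the value $\rho_{t_*}(A)$ changes negligibly if $X_1+V$ is replaced by
\[
N(\varphi)+\sum_{x\in\La_L}V_x=\big(N(\varphi)-N(\varphi)\OD\big)+\Theta,\qquad\Theta:=N(\varphi)\OD+\sum_{x\in\La_L}V_x .
\]
By Lemma~\ref{lem:od}, the operator in brackets has $\Omega$ as an eigenvector, $\|\Theta\|_b\le C$, and all terms of $\Theta$ meet $\La_{2L}$. The terms of $\Theta$ of diameter larger than $\ell$ have total norm at most $CL^d\e^{-b\ell}$. We may omit them from the dynamics as well.

\textbf{Step 2: adding $\Theta$ cube by cube.} Tile $\Z^d$ by a grid of cubes of side $\ell$, and colour the cubes by their grid position modulo $5$. Let $\square^+$ denote the $2\ell$-neighbourhood of a cube $\square$. These neighbourhoods are disjoint for cubes of equal colour. Enumerate the cubes that meet $\La_{3L}$ as $\square_1,\dots,\square_q$, one colour after the other; then $q\le CL^d$.

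Let $\Theta^k$ consist of the terms of $\Theta$ with $\min M\in\square_k$ and $\diam M\le\ell$. For $\mu\in[0,q]$ put $\theta_k(\mu)=\min(1,\max(0,\mu-k+1))$ and
\[
W_\mu=\eps\Big(N(\varphi)-N(\varphi)\OD+\sum_k\theta_k(\mu)\,\Theta^k\Big).
\]
Let $U_\mu(t)$ be the propagator of $\sH+f(t)W_\mu$, with $U_\mu(0)=1$, and let $\alpha^\mu_{t,u}$ be the corresponding evolution. Then $U_0(t)\Omega\in\C\Omega$, and Step 1 says that
\begin{equation}\label{eq:step1}
\rho_{t_*}(A)\approx\langle U_q(t_*)\Omega,A\,U_q(t_*)\Omega\rangle .
\end{equation}

We do not know that $\sH+W_\mu$ has a gap. We therefore introduce, for each $z\in\Z^d$, the function $\varphi^z=(\varphi-\varphi(z))\mathbf 1_{\La_R(z)}$ and the \emph{local family}
\begin{equation}\label{eq:Wz}
W^z_\mu=\eps\Big(N(\varphi^z)-N(\varphi^z)\OD+\sum_k\theta_k(\mu)\,\Theta^k|_{\La_R(z)}\Big).
\end{equation}
Since $\Lip\varphi^z\le R$, Lemma~\ref{lem:od} shows that $W^z_\mu$ is admissible and that $\Omega$ is an eigenvector of $W^z_0$. It also shows that $W_\mu$ and $W^z_\mu$ have the same terms inside $\La_R(z)$, up to a constant potential. Objects built from the local family carry a superscript $z$.

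\textbf{Step 3: a comparison flow.} For $t\in[-\tau,t_*]$ define
\begin{align*}
D_\mu(t)&=\int w(s)\,f(t+s)\,\alpha^\mu_{t,t+s}(\partial_\mu W_\mu)\,\dd s,\\
S_\mu(t)&=-\int w(s)\int_t^{t+s}f(u)\,\alpha^\mu_{t,u}(\partial_\mu W_\mu)\,\dd u\,\dd s .
\end{align*}
These operators are self-adjoint, and their norms are bounded by a power of $R$. Let $\mC_\mu(t)$ solve $\partial_\mu\mC_\mu=-\i S_\mu\mC_\mu$ with $\mC_0=1$, and put
\[
\xi_\mu(t)=U_\mu(t)^*\,\mC_\mu(t)\,U_0(t)\Omega,\qquad\tilde D_\mu(t)=U_\mu(t)^*D_\mu(t)U_\mu(t).
\]
Let $B(u)=f(u)U_\mu(u)^*(\partial_\mu W_\mu)U_\mu(u)$, which vanishes for $u\le0$. Duhamel's formula gives $\partial_\mu U_\mu(t)^*=\i\int_{-\infty}^tB(u)\,\dd u\;U_\mu(t)^*$. Moreover, $\tilde D_\mu=w*B$ and $U_\mu(t)^*S_\mu(t)U_\mu(t)=\int_{-\infty}^t(B-\tilde D_\mu)\,\dd u$. Therefore
\begin{equation}\label{eq:xi}
\partial_\mu\xi_\mu(t)=\i\,\Gamma_\mu(t)\,\xi_\mu(t),\qquad\Gamma_\mu(t)=\int_{-\tau}^t\tilde D_\mu(u)\,\dd u,\qquad\xi_0(t)=\Omega .
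\end{equation}
The same identities hold for the local families. For these, Lemma~\ref{lem:adi}(ii) gives $Q\tilde D^z_\mu(t)\Omega\approx0$. So $\Gamma^z_\mu(t)$ commutes with $|\Omega\rangle\langle\Omega|$ up to a negligible error, and \eqref{eq:xi} gives $Q\xi^z_\mu(t)\approx0$.

For a unit vector $\psi$, let $\sd(D;\psi)=\|(1-|\psi\rangle\langle\psi|)D\psi\|$ be the standard deviation of $D$. We have shown that, uniformly in $z$, $\mu$ and $t$,
\begin{equation}\label{eq:localgood}
\mC^z_\mu(t)\Omega\approx U^z_\mu(t)\Omega\ \text{ up to a phase},\qquad\sd\big(D^z_\mu(t);\,\mC^z_\mu(t)\Omega\big)\approx0 .
\end{equation}

\textbf{Step 4: the flow is close to a circuit.} For $\mu\in(k-1,k)$, define $\hat D_\mu,\hat S_\mu\in\mA^N_{\square_k^+}$ like $D_\mu,S_\mu$, but with the evolution restricted to $\square_k^+$. Let $\hat\mC_\mu$ be generated by $\hat S_\mu$. The operator $\partial_\mu W_\mu=\eps\Theta^k$ is supported within distance $\ell$ of $\square_k$, and $v\tau\le b\ell/4$. So Lemma~\ref{lem:LR} gives $\hat D_\mu\approx D_\mu$ and $\hat S_\mu\approx S_\mu$, and hence $\hat\mC_\mu\approx\mC_\mu$, all in norm. The same holds for the local families.

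If $\square_k^+\subseteq\La_R(z)$, the two restricted evolutions agree on gauge-invariant operators, so that $\hat D_\mu=\hat D^z_\mu$ and $\hat S_\mu=\hat S^z_\mu$. The unitary $\hat\mC_\mu$ is a product of at most $5^d$ layers, one for each colour. Each layer is a product of gauge-invariant unitaries on disjoint sets $\square_k^+$. Conjugation with a layer enlarges a support by less than $5\ell$, and $5^d\cdot5\ell\le R/2$. Hence only gates inside $\La_R(z)$ act on an operator $O\in\mA_{\La_{R/2}(z)}$, and
\begin{equation}\label{eq:cone}
\hat\mC_\mu^*\,O\,\hat\mC_\mu=(\hat\mC^z_\mu)^*\,O\,\hat\mC^z_\mu .
\end{equation}

\textbf{Step 5: the circuit follows the true evolution.} Given $\mu\in(k-1,k)$, choose $z\in\square_k$. Apply \eqref{eq:cone} to $\hat D_\mu=\hat D^z_\mu$ and to its square. With \eqref{eq:localgood} we obtain
\[
\sd(\tilde D_\mu;\xi_\mu)=\sd(D_\mu;\mC_\mu\Omega)\approx\sd(\hat D_\mu;\hat\mC_\mu\Omega)=\sd(\hat D^z_\mu;\hat\mC^z_\mu\Omega)\approx0 .
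\]
Let $\mathcal V_\mu(t)$ be the unitary propagator of \eqref{eq:xi} from $\mu$ to $q$, so that $\mathcal V_\mu\xi_\mu=\xi_q$. Differentiating \eqref{eq:xi} in $t$ gives
\[
\partial_t\xi_q=\i\int_0^q\mathcal V_\mu\,\tilde D_\mu\,\xi_\mu\,\dd\mu .
\]
The component of this vector orthogonal to $\xi_q$ has norm at most $\int_0^q\sd(\tilde D_\mu;\xi_\mu)\,\dd\mu\approx0$. So the projection onto $\xi_q(t)$ has a negligible derivative. Since $\xi_q(-\tau)=\Omega$, we conclude that $U_q(t_*)\Omega\approx\mC_q(t_*)\Omega$ up to a phase.

\textbf{Step 6: conclusion.} We combine \eqref{eq:step1}, Step 5, \eqref{eq:cone} for $z=0$, \eqref{eq:localgood} and Lemma~\ref{lem:adi}(i). At time $t_*$ this gives
\[
\rho_{t_*}(A)\approx\w_0(\hat\mC_q^*A\hat\mC_q)=\w_0\big((\hat\mC^0_q)^*A\hat\mC^0_q\big)\approx\langle U^0_q\Omega,AU^0_q\Omega\rangle\approx\w_{W^0_q}(A).
\]
The interactions $W^0_q$ and $\eps Y^0$ agree on all $M\subseteq\La_R$ with $\diam M\le\ell$. Their difference is thus the sum of an operator of negligible norm and an operator of norm at most $CR^d$ that is supported outside $\La_{R-\ell}$. The segment joining them consists of admissible interactions. Integrating \eqref{eq:two} along it, with $M=\La_{R/2}$ and $r=R/4$, gives $\w_{W^0_q}(A)\approx\w_{\eps Y^0}(A)$.\qed

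\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

In both parts, $\w_0$ is the product state in which all modes $(x,1)$ are occupied and all modes $(x,2)$ are empty. A mode is called \emph{flipped} if its occupation differs from this one. We put $\mathbf e=(1,\dots,1)$.

\textbf{The model for (a).} We use a $d$-dimensional version of the plaquette Ising interaction (cf.\ \cite{XM}),
\[
H=\sum_{x\in\Z^d}\sum_{i=1,2}\frac12\Big(1-\prod_{y\in x+\{0,1\}^d}(1-2a^*_{y,i}a_{y,i})\Big).
\]
A finite nonempty set of flips has energy at least $1$, as one sees by looking at its lexicographically largest site. So \eqref{eq:gap} holds with $g=1$. Since $[H,X_j]=0$, we have $\sigma_{j1}=0$.

The \emph{droplet} $(r,x)$ consists of the modes $(y,1)$ and $(y-r\mathbf e,2)$ with $y\in x+[0,r)^d$. It is created by
\[
A_{r,x}=\Big(\prod_{y\in x+[0,r)^d}a^*_{y-r\mathbf e,2}\,a_{y,1}\Big)P_{r,x},
\]
where $P_{r,x}$ projects onto the configurations without flips in $\La_{r+1}(x)$. A flipped box violates only the $2^d$ terms of $H$ at its corners. With $\Delta=2^{d+1}$ we thus have
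\[
\mL_HA_{r,x}=\Delta A_{r,x},\qquad\mL_{X_j}A_{r,x}=-r^{d+1}A_{r,x}.
\]
We take
\[
V=\sum_{k\ge1}\kappa_k\sum_x(A_{r_k,x}+A^*_{r_k,x}),\qquad\kappa_k\in\{0,\e^{-r_k}\},\qquad\eps_k=\Delta\,r_k^{-d-1},
\]
where $r_1<r_2<\dots$ and the $\kappa_k$ are chosen inductively. For all choices, $\|V\|_{1/4}$ is bounded by one constant. The current density is
\begin{equation}\label{eq:J}
\overline{\rho_t}(J_j)=-2\eps\sum_l\kappa_l\,r_l^{d+1}\operatorname{Im}\rho_t(A_{r_l,0}).
\end{equation}
In the interaction picture with respect to $H+\eps f(t)X_1$, the operator $A_{r,x}$ is multiplied by $\e^{\i\vartheta_r(t)}$, where
\[
\vartheta_r(t)=\int_0^t\big(\Delta-\eps f(u)\,r^{d+1}\big)\,\dd u .
\]

\textbf{A selection rule.} Call two modes adjacent if their sites have distance at most $1$. Let $\Pi_{r,x}$ be the local projection onto the configurations in which the droplet $(r,x)$ is a connected component of the flipped set. The operator $A_{r',y}$ adds the component $(r',y)$ and changes no other component. Hence conjugation with $\e^{\i\theta\Pi_{r,x}}$ multiplies $A_{r,x}$ by $\e^{\i\theta}$, and it fixes $\w_0$ and all other $A_{r',y}$. So a product of droplet operators has zero expectation unless it contains $A_{r,x}$ and $A^*_{r,x}$ equally often, for every $(r,x)$.

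\textbf{The induction step.} Suppose that $r_l$ and $\kappa_l$ are fixed for $l<k$; constants may now depend on them. Let $r=r_k$ be large, and put $\eps=\eps_k$, $T=1/\eps$ and $t=3T$. Let $\mathcal J(\kappa)$ be the current \eqref{eq:J} for $\kappa_k=\kappa$ and $\kappa_l=0$, $l>k$. We claim that
\begin{equation}\label{eq:claim}
|\mathcal J(\e^{-r})-\mathcal J(0)|\ge4\e^{-2r}\qquad\text{for large }r .
\end{equation}
The generator in the interaction picture has $\|\cdot\|_{1/4}\le C\eps$, and $\eps t=3$. By Lemma~\ref{lem:LR} we may restrict it to $\La_{r^2}$, at a cost $\mO(\e^{-cr^2})$. Let $\alpha^<$ be the evolution generated by its terms with $l<k$. We first show that
\begin{equation}\label{eq:almostid}
\|\alpha^<_{s,s'}O-O\|\le C\eps\,|M|\,\|O\|\qquad\text{for }O\in\mA_M,\quad s,s'\in[0,t].
\end{equation}
If $O$ is a single Majorana operator, the difference is a linear combination of boundedly many integrals
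\[
\eps\int_s^{s'}f(u)\,\e^{\pm\i\vartheta_{r_l}(u)}\,\alpha^<_{s,u}(O')\,\dd u,
\]
where $O'$ has bounded norm and support. Here $\dot\vartheta_{r_l}\ge\Delta/2$, while $\dot f$, $\ddot\vartheta_{r_l}$ and $\partial_u\alpha^<_{s,u}(O')$ are $\mO(\eps)$. An integration by parts gives the bound $C\eps(1+\eps t)\le C\eps$.

For general $O$, let $U$ be the unitary that implements $\alpha^<_{s,s'}$. Average $U$ over conjugations with the finite group generated by the $4|M|$ Majorana operators of $M$. Up to a sign, each group element is a product of at most $4|M|$ generators. So the average lies within $C\eps|M|$ of $U$, and it commutes with $\mA_M$. This proves \eqref{eq:almostid}.

Now let $\kappa=\e^{-r}$, and expand in $\kappa$ by the Dyson series around $\alpha^<$. The terms of order $\kappa^3$ and higher in \eqref{eq:J} sum to $\mO(r^C\kappa^3)$. By the selection rule, $\rho_t(A_{r,0})$ vanishes at order zero, and its first-order term is
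\[
\i\eps\kappa\int_0^tf(s)\,\e^{\i(\vartheta_r(t)-\vartheta_r(s))}\,\w_0\big(\alpha^<_{0,s}[A^*_{r,0},\alpha^<_{s,t}A_{r,0}]\big)\,\dd s .
\]
By \eqref{eq:almostid}, the expectation equals $1+\mO(\eps r^d)=1+\mO(1/r)$. The phase $\vartheta_r$ is constant on $[T,3T]$, so
\begin{equation}\label{eq:res}
\int_0^{3T}f(s)\cos\big(\vartheta_r(3T)-\vartheta_r(s)\big)\,\dd s\ge2T-T=T .
\end{equation}
The term $l=k$ of \eqref{eq:J} is therefore at most $-2\Delta\kappa^2(1-\mO(1/r))$.

For $l<k$, the selection rule shows that $\rho_t(A_{r_l,0})$ has no first-order term. Its second-order term involves only pairs $A_{r,y},A^*_{r,y}$ with the same $y$. By Lemma~\ref{lem:LR}, the norms of the commutators of these operators with $\alpha^<_{s,t}A_{r_l,0}$ sum over $y$ to at most $Cr^d$. So the terms $l<k$ of \eqref{eq:J} change by at most $C\eps(\eps\kappa t)^2r^d=\mO(\kappa^2/r)$. Since $\Delta\ge4$, this proves \eqref{eq:claim}.

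By \eqref{eq:claim}, one of the two values of $\kappa_k$ gives $|\mathcal J(\kappa_k)|\ge2\e^{-2r_k}$, and we choose it. The part of $V$ with $l>k$ tends to zero in $\|\cdot\|_{1/4}$ as $r_{k+1}\to\infty$, uniformly in the later choices. By Lemma~\ref{lem:LR} and Duhamel's formula, the current at fixed $\eps$ and $t$ is continuous in this norm. If $r_{k+1}$ is large enough, the full model therefore satisfies $|\overline{\rho_{3T}}(J_j)|\ge\e^{-2r_k}$. As $r_k=2\eps_k^{-1/(d+1)}$, part (a) follows.

\textbf{Part (b).} Let
\[
H=\tfrac12\sum_x(a^*_{x,2}a_{x,2}-a^*_{x,1}a_{x,1}),\qquad A_x=a^*_{x-r\mathbf e,2}\,a_{x,1},\qquad V=\kappa(r)\sum_x(A_x+A_x^*).
\]
The gap is $b$-stable by Proposition~\ref{prop:stable}, and $\sigma_{j1}=0$. The system decouples into two-level systems, with $\mL_HA_x=A_x$ and $\mL_{X_j}A_x=-rA_x$. For $\eps=1/r$ put $\vartheta(t)=\int_0^t(1-f)$. First-order perturbation theory gives, with $\kappa=\kappa(r)$,
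\[
\overline{\rho_t}(J_j)=-2\kappa\operatorname{Im}\rho_t(A_0)=-2\eps\kappa^2\int_0^tf(s)\cos\big(\vartheta(t)-\vartheta(s)\big)\,\dd s+\mO(\kappa^3t^2).
\]
For $t=3T$ the integral is at least $T\ge1/\eps$, as in \eqref{eq:res}. Since $\kappa t^2\to0$, the claim follows.\qed

\section{Proof of Proposition~\ref{prop:stable}}\label{app:stable}

We use the following result \cite[Corollary 1]{Hastings}. Consider a quadratic Hamiltonian on a finite cubic lattice, with exponentially decaying matrix elements and gap $\Delta$. Add one even term for each cube, of norm at most $J\e^{-\mu r}$ if the cube has side $r$. For $J\le J_0$, the sum has gap $\Delta-c_1J$, where $J_0$ and $c_1$ do not depend on the size of the lattice. Tori are covered, since they can be folded onto boxes with more modes per site.

By assigning each term to a cube that contains it, we obtain $\delta>0$ such that $H^{(k)}+W$ has gap $g$ for large $k$, whenever $\|\Psi_k\|_b,\|W\|_b\le\delta$ and $W$ has finitely many terms. Let $\w_{k,W}$ be its ground state. Since $\mL_{H^{(k)}}A\to\mL_HA$ for local $A$, each limit point of $\w_{k,W}$ satisfies \eqref{eq:gap} for $H+W$. Pass to a subsequence along which $\w_{k,0}\to\w_0$. We claim that, for all such $W$,
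\begin{equation}\label{eq:ind}
\sH+W\ \text{has gap }g,\qquad\text{and}\qquad\w_{k,W}\to\w_W .
\end{equation}
This holds for $W=0$. It suffices to pass from $W$ to $W+B$, where both are as above and $\|B\|\le g/8$.

Let $\zeta(\lambda)=\int\check\zeta(t)\e^{\i t\lambda}\,\dd t$ be smooth, supported in $(-g/2,g/2)$, and equal to $1$ on $[-g/8,g/8]$. The operator
\[
O_k=\int\check\zeta(t)\,\e^{\i t(H^{(k)}+W+B)}\,\e^{-\i t(H^{(k)}+W)}\,\dd t
\]
maps the ground state vector of $H^{(k)}+W$ to its projection onto that of $H^{(k)}+W+B$. This projection has norm at least $1/2$. The same is true for the analogous operator $O\in\mA$ built from $\sH$. By the Dyson series and the Lieb--Robinson bound, $O_k\to O$ in norm. Hence $\w_{k,W+B}\to\w_{W+B}$, and this state satisfies \eqref{eq:gap} for $H+W+B$. By irreducibility $\psi_{W+B}$ is cyclic, so $\sH+W+B$ is the GNS Hamiltonian of $\w_{W+B}$ up to a constant. It therefore has gap $g$, which proves \eqref{eq:ind}.

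A general summable $W$ with $\|W\|_b\le\delta$ is a norm limit of its finite truncations, so $\sH+W$ has gap $g/2$.\qed

\end{document}
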